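\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{runningexample}[theorem]{Running Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Card}{Card}

\title{Regular enumerations and synchronized enumerations\\ of automatic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

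\begin{document}
\maketitle

\begin{abstract}
In 2020, Allouche, Han and Shallit asked when the increasing enumeration of a $q$-automatic set of integers is an $\ell$-regular sequence for some base $\ell$. We answer this question for all automatic sets. If $\pi(x)$ is the number of elements of the set below $x$, then the enumeration is regular in some base if and only if $\pi(q^ax)-m\pi(x)$ is bounded for some integers $a\ge1$ and $m\ge2$. Unless the set is ultimately periodic, the suitable bases are those that are multiplicatively dependent on $m$, and the enumeration is then synchronized. We obtain this characterization more generally for sequences that are regular in an abstract numeration system of Pisot type, and we show that it is decidable. As applications, we decide whether the run lengths of an automatic sequence form a regular sequence, and we solve a problem of Rampersad and Stipulanti on the formal inverse of the period-doubling sequence.
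\end{abstract}

\section{Introduction}

A set of non-negative integers is $q$-automatic if a finite automaton accepts the base-$q$ representations of its elements. Such sets have been studied since the work of Cobham~\cite{Cobham}; see~\cite{AS03} for a general account. An infinite set can also be described by listing its elements in increasing order. This enumeration is unbounded, so the relevant notions for it are those of regular sequence, due to Allouche and Shallit~\cite{AS92}, and of synchronized sequence, due to Carpi and Maggi~\cite{CM}. Synchronized sequences are regular, but the converse fails in general.

The two descriptions of a set do not always have the same kind of regularity. The integers with an even number of $1$'s in base $2$ form a $2$-automatic set with a $2$-regular enumeration. The integers with no digit $2$ in base $3$ form a $3$-automatic set whose enumeration is $2$-regular~\cite{Cateland}. In the other direction, non-regularity has been proved for the positions of the letters in the period-doubling sequence~\cite{AAS,RS}, for the positions of $0$ in the formal inverse of the Thue--Morse sequence~\cite{GU}, for the positions of the letters in the paperfolding sequence~\cite{AHS}, and for the positions of the factors of length at least $2$ in the Thue--Morse sequence~\cite{Spiegelhofer}. These proofs are specific to the sequences concerned. Allouche, Han and Shallit~\cite[Section 3]{AHS} asked for a general answer: given a $q$-automatic set, when is its enumeration $\ell$-regular for some $\ell\ge2$, possibly different from $q$?

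The closest general result that we know is due to Krawczyk and M\"ullner~\cite{KM}. They characterize the uniformly recurrent morphic sequences that are automatic, by means of an eigenvector condition related to a sufficient condition of Dekking~\cite{Dekking}. Their theorem decides the question when the gaps of the set are bounded and form a uniformly recurrent sequence. It does not apply to sets with unbounded gaps, nor to a set as simple as the complement of the powers of $2$. The related problem of whether the running sum of an automatic sequence is synchronized is examined on many examples by Burns~\cite{Burns}.

In this paper, we answer the question with no assumption on the set. Let $\pi$ be its counting function. We prove that the enumeration is regular in some integer base if and only if
\[
 \pi(q^ax)=m\,\pi(x)+O(1)
\]
for some integers $a\ge1$ and $m\ge 2$. Apart from the ultimately periodic case, this relation determines the suitable bases and forces the enumeration to be synchronized. The same proof covers the Zeckendorf system and all other Pisot numeration systems, so we work with abstract numeration systems~\cite{LR} throughout.

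The main difficulty is the necessity of the relation. From the residues of the enumeration we build an aperiodic word that is automatic in the system in which the enumeration is regular. This word also inherits a morphism from the automaton of the set. We then compare the two resulting decompositions of the word into blocks. Such a comparison is in the spirit of Moss\'e's recognizability theorem~\cite{Mosse} and of Durand's proof of Cobham's theorem for substitutions~\cite{Durand}. Here the morphism need not be primitive, its letters need not grow, and the word may contain arbitrarily long periodic factors.

The paper is organized as follows. Section~\ref{Sec:Prelim} contains the background on words and numeration systems. In Section~\ref{Sec:Main}, we state the characterization, which is Theorem~\ref{Thm:Main}. In Section~\ref{Sec:Synch}, we show that the relation on $\pi$ implies synchronization. In Section~\ref{Sec:Base}, we normalize the base and give a condition on the automaton that implies the relation. The auxiliary word is constructed in Section~\ref{Sec:Word} and analyzed in Section~\ref{Sec:Compare}, where the proof is completed. Section~\ref{Sec:Appl} gives the decision procedure, which is Theorem~\ref{Thm:Decide}, and the applications.

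\section{Preliminaries}
\label{Sec:Prelim}

We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. Infinite words are indexed from $0$, and $z[i,j)$ stands for $z_i\cdots z_{j-1}$. Two real numbers $\lambda,\theta>1$ are \emph{multiplicatively dependent} if $\lambda^d=\theta^{d'}$ for some integers $d,d'\ge1$.

\subsection{Words and morphisms}

The least period of a non-empty word $u$ is denoted by $\per(u)$. Two distinct occurrences of $u$ in a word start at least $\per(u)$ positions apart. We use two consequences of the theorem of Fine and Wilf~\cite[Chapter 1]{AS03}.
\begin{itemize}
\item If $v$ is a factor of $u$ and $|v|\ge2\per(u)$, then $\per(v)=\per(u)$.
\item If $u$ has period $h$ and $|u|\ge2h$, then $\per(u)$ divides $h$.
\end{itemize}

Let $\sigma$ be a non-erasing morphism from a finitely generated free monoid to itself. For each letter $\xi$, there are $d\in\N$ and $\lambda\ge1$ such that $|\sigma^j(\xi)|\asymp j^d\lambda^j$ as $j\to\infty$; see~\cite{SS} or~\cite[Chapter 4]{CANT}. We also need the decomposition of Dumont and Thomas~\cite{DT}, which follows by induction on $j$. If the images of the letters have length at most $K$, then every factor of $\sigma^j(\xi)$ is a concatenation of words $\sigma^i(\xi')$, where $\xi'$ is a letter and $0\le i\le j$, and each exponent $i$ is used at most $2K$ times.

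\subsection{Regular sequences and synchronized sequences}

An \emph{abstract numeration system} $\cS=(L,A,<)$ consists of an infinite regular language $L$ over a finite ordered alphabet~\cite{LR}. List $L$ in radix order, that is, by length and then lexicographically. The word of index $n\ge0$ is $\rep_\cS(n)$, and $\val_\cS$ is the inverse of $\rep_\cS$. The usual base-$\ell$ system is denoted by $\cS_\ell$.

A sequence $f$ is \emph{$\cS$-automatic} if a deterministic finite automaton with output computes $f(n)$ from $\rep_\cS(n)$. Following~\cite{CCS}, a sequence $f\colon\N\to\Z$ is \emph{$\cS$-regular} if the series $\sum_{w\in L}f(\val_\cS(w))\,w$ is $\Z$-recognizable in the sense of~\cite{BR}. For $\cS=\cS_\ell$, these are the $\ell$-regular sequences of~\cite{AS92}. A sequence $f\colon\N\to\N$ is \emph{$(\cS,\cS')$-synchronized} if the pairs $(\rep_\cS(n),\rep_{\cS'}(f(n)))$, padded on the left to equal length with a new symbol $\#$, form a regular language.

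The following facts are taken from Charlier, Cisternino and Stipulanti~\cite[Sections 6, 8 and 9]{CCS}. The last one is an instance of their theorem that composing a recognizable series with a synchronized relation, under which each word has finitely many images, yields a recognizable series.

\begin{proposition}
\label{Pro:Known}
Let $\cS$ and $\cS'$ be abstract numeration systems.
\begin{enumerate}
\item An integer sequence is $\cS$-automatic if and only if it is $\cS$-regular and takes finitely many values.
\item If $f$ is $\cS$-regular, then $f\bmod M$ is $\cS$-automatic for all $M\ge2$.
\item Every $(\cS,\cS')$-synchronized sequence is $\cS$-regular.
\item If $f$ is $\cS$-regular, then so are $n\mapsto f(n+1)$, $n\mapsto f(n-1)$ and $n\mapsto\sum_{i<n}f(i)$, where $f(-1)=0$.
\end{enumerate}
\end{proposition}

\subsection{Numeration systems of Pisot type}

For $u\in A^*$, let $L_u(k)=\Card\{v\in A^k\colon uv\in L\}$.

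\begin{definition}
The system $\cS$ has \emph{Pisot type $\theta$}, where $\theta>1$, if there is $\rho\in(0,1)$ such that for every $u\in A^*$,
\[
 L_u(k)=\kappa_u\theta^k+O(\rho^k)\quad\text{for some }\kappa_u\ge0.
\]
\end{definition}

There are only finitely many distinct sequences $L_u$, and they are linear recurrent. If $\kappa_u=0$, then $L_u$ is ultimately zero. Hence $\kappa_\varepsilon>0$, and $\theta$ is a Pisot number, possibly an integer.

\begin{example}
The system $\cS_\ell$ has Pisot type $\ell$. More generally, consider the greedy system based on an increasing integer sequence $U$ with $U_0=1$ whose characteristic polynomial is the minimal polynomial of a Pisot number $\theta$. Its language is regular~\cite{FS}. The integers whose representation has length $|u|+k$ and prefix $u$ form an interval. For large $k$, the length of this interval is a fixed integer combination of $U_k,\ldots,U_{k+|u|}$. So this system has Pisot type $\theta$.
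\end{example}

For $b\ge1$, cut each word of $L$ into blocks of length $b$, starting from the right, so that only the leftmost block may be shorter. View the blocks as letters, in radix order. This defines a system $\cS^{[b]}$ in which every word keeps its value. If $\cS$ has Pisot type $\theta$, then $\cS^{[b]}$ has Pisot type $\theta^b$. Every $\cS^{[b]}$-regular sequence is $\cS$-regular: a weighted automaton can guess the length of the first block and read the blocks letter by letter, and exactly one guess ends at the end of a block.

\begin{lemma}
\label{Lem:Intervals}
Let $\cS$ have Pisot type $\theta$ and let $z$ be an $\cS$-automatic word. There are $k_0\in\N$, constants $c_1,c_2>0$, a map $\tau$ from $\N$ to a finite set and, for each $k\ge k_0$, integers $0\le\Psi_k(0)<\Psi_k(1)<\cdots$ with the following properties.
\begin{enumerate}
\item We have $\Psi_k(0)\le c_2\theta^k$ and $c_1\theta^k\le\Psi_k(m+1)-\Psi_k(m)\le c_2\theta^k$ for all $m$.
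\item For fixed $m<m'$, the sequence $k\mapsto\Psi_k(m')-\Psi_k(m)$ is linear recurrent and equals $\kappa\theta^k+o(1)$ for some $\kappa>0$.
\item The factor $z[\Psi_k(m),\Psi_k(m+1))$ depends only on $k$ and $\tau(m)$.
\end{enumerate}
Moreover, there is $C$ such that every factor of $z$ of length $h\ge1$ occurs in the prefix of length $Ch$.
\end{lemma}

\begin{proof}
List the words $u$ with $\kappa_u>0$ in radix order as $u_0,u_1,\ldots$ There are infinitely many of them. Choose $k_0$ so that for $k\ge k_0$, we have $L_u(k)=0$ if $\kappa_u=0$, and $L_u(k)\ge\kappa_u\theta^k/2$ otherwise. The words of $L$ of length at least $k$ are then, in radix order, those of $u_0A^k$, those of $u_1A^k$, and so on. Set
\[
 \Psi_k(m)=\sum_{i<k}L_\varepsilon(i)+\sum_{i<m}L_{u_i}(k).
\]
Let $\tau(m)$ be the pair of states reached by $u_m$ in a deterministic automaton for $L$ and in an automaton generating $z$. The three properties follow.

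Given $h$, take the least $k\ge k_0$ with $c_1\theta^k\ge h$, so that $\theta^k=O(h)$. An occurrence of a factor of length $h$ either starts before $\Psi_k(0)$ or lies in some $[\Psi_k(m),\Psi_k(m+2))$. In the second case, we may replace $m$ by the least integer with the same pair $(\tau(m),\tau(m+1))$, which is bounded. So the factor has an occurrence ending at a position $O(\theta^k)$.
\end{proof}

\section{Enumerations of automatic sets}
\label{Sec:Main}

From now on, $X\subseteq\N$ is an infinite $q$-automatic set. Its \emph{enumeration} is the increasing bijection $e\colon\N\to X$. Its \emph{gaps} and its \emph{counting function} are
\[
 g(n)=e(n+1)-e(n)\quad\text{and}\quad\pi(x)=\Card(X\cap[0,x)).
\]
Thus $e(n)=x$ if and only if $x\in X$ and $\pi(x)=n$.

If $X$ is ultimately periodic, then so is $g$. In that case $g$ is $\cS$-automatic for every $\cS$~\cite{LR}, and $e$ is $\cS$-regular by Proposition~\ref{Pro:Known}. All other sets are covered by our main result.

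\begin{theorem}
\label{Thm:Main}
Suppose that $X$ is not ultimately periodic, and let $\cS$ have Pisot type $\theta$. The following assertions are equivalent.
\begin{enumerate}
\item The sequence $e$ is $\cS$-regular.
\item The sequence $e$ is bounded by a polynomial, and $e\bmod M$ is $\cS$-automatic for all $M\ge2$.
\item There are integers $a,b\ge1$ such that $\pi(q^ax)-\theta^b\pi(x)$ is bounded for $x\in\N$.
\item There are integers $a,b\ge1$ such that $e$ is $(\cS^{[b]},\cS_{q^a})$-synchronized.
\end{enumerate}
\end{theorem}

Two implications are immediate. We have $(4)\Rightarrow(1)$ by Proposition~\ref{Pro:Known}. The same proposition gives $(1)\Rightarrow(2)$, since a recognizable series grows at most exponentially with the length and $|\rep_\cS(n)|=O(\log n)$. The other two implications are proved in Sections~\ref{Sec:Synch} and~\ref{Sec:Compare}. For integer bases, we obtain the answer to the question of~\cite{AHS}.

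\begin{corollary}
\label{Cor:Bases}
The sequence $e$ is $\ell$-regular for some $\ell\ge2$ if and only if $\pi(q^ax)-m\pi(x)$ is bounded for some integers $a\ge1$ and $m\ge2$. In this case, if $X$ is not ultimately periodic, then $e$ is $\ell$-regular exactly when $\ell$ and $m$ are multiplicatively dependent.
\end{corollary}

\begin{proof}
An ultimately periodic set satisfies the condition with $(a,m)=(1,q)$. For the other sets, we apply Theorem~\ref{Thm:Main} together with two observations. If the condition holds for $(a,m)$, then it holds for $(ra,m^r)$ for all $r\ge1$. Since $\pi$ is unbounded, a given $a$ admits at most one $m$.
\end{proof}

\begin{runningexample}
Let $X_1=\bigcup_{k\ge0}[4^k,2\cdot4^k)$ be the set of positive integers with an odd number of binary digits. Its gaps are unbounded and it has no natural density. For $x\ge1$, we have $\pi(4x)=4\pi(x)+1$, so its enumeration is $2$-regular. Explicitly,
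\[
 e(n)=n+\tfrac{2\cdot4^k+1}{3}\quad\text{for}\quad\tfrac{4^k-1}{3}\le n<\tfrac{4^{k+1}-1}{3}.
\]
For comparison, we will also follow the set $X_2=\{1,3,4,5,7,9,\ldots\}$ of positive integers with even $2$-adic valuation.
\end{runningexample}

\section{From the counting function to synchronization}
\label{Sec:Synch}

The argument of this section is of the kind used to normalize in a Pisot base~\cite{Frougny}. Fix $\theta>1$. Say that a function $\Delta$ on a language $K$ is \emph{$\theta$-linear} if there is a complete deterministic finite automaton with real weights on its transitions such that
\[
 \Delta(w)=\sum_{i=1}^{|w|}d_i\,\theta^{|w|-i}+O(1)\quad\text{for }w\in K,
\]
where $d_1,d_2,\ldots$ are the weights along the run on $w$. A product construction shows that differences of $\theta$-linear functions are $\theta$-linear.

\begin{lemma}
\label{Lem:Zero}
Let $K$ be a regular language and let $\Delta$ be a $\Z$-recognizable series that vanishes outside $K$ and is $\theta$-linear on $K$. Then $K_0=\{w\in K\colon\Delta(w)=0\}$ is regular.
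\end{lemma}

\begin{proof}
Let $D(w)$ be the weighted sum above. For all words $u$ and $v$, we have $D(uv)=\theta^{|v|}D(u)+O(\theta^{|v|})$. If $u$ is a prefix of a word of $K_0$, it follows that $D(u)=O(1)$. Hence $|\Delta(uv)|\le C\theta^{|v|}$ for all $v$, with $C$ independent of $u$.

The series $v\mapsto\Delta(uv)$ lie in a finite-dimensional $\Q$-vector space, so they are determined by their values on a fixed finite set of words. For the prefixes $u$ under consideration, these values are bounded integers. Only finitely many series therefore occur. The quotient $u^{-1}K_0$ is determined by this series and by $u^{-1}K$. So $K_0$ has finitely many left quotients.
\end{proof}

\begin{proposition}
\label{Pro:Synch}
In Theorem~\ref{Thm:Main}, assertion (3) implies assertion (4).
\end{proposition}

\begin{proof}
Replacing $\cS$ by $\cS^{[b]}$ and $q$ by $q^a$, we may assume that $a=b=1$.

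First, we show that $\pi(x)$ is a $\theta$-linear function of $\rep_{\cS_q}(x)$. By (3), the limit $\mu(x)=\lim_j\pi(q^jx)/\theta^j$ exists, the difference $\pi-\mu$ is bounded, and $\mu(qx)=\theta\mu(x)$. Take a complete deterministic automaton for $X$ that reads the most significant digit first and ignores leading zeros. The number $\pi(q^j(x+1))-\pi(q^jx)$ depends only on $j$ and on the state reached by $x$. So $\mu(x+1)-\mu(x)$ depends only on this state. Hence, for $0\le r<q$, the number $\mu(qx+r)-\theta\mu(x)$ depends only on $r$ and on the state reached by $x$. We take it as the weight of the corresponding transition.

Second, $\val_\cS$ is $\theta$-linear on $L$. Indeed, for $w=w_1\cdots w_h\in L$,
\[
 \val_\cS(w)=\sum_{k<h}L_\varepsilon(k)+\sum_{i=1}^h\sum_{c<w_i}L_{w_1\cdots w_{i-1}c}(h-i).
\]
Replacing each $L_u(k)$ by $\kappa_u\theta^k$ changes this sum by $O(1)$. The first sum then becomes $\kappa_\varepsilon\theta^h/(\theta-1)+O(1)$, which we include in the weight of the first letter.

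Now let $K$ be the regular language of padded pairs $(\rep_\cS(n),\rep_{\cS_q}(x))$ with $n\in\N$ and $x\in X$. Set $\Delta=\pi(x)-n$ on $K$ and $\Delta=0$ elsewhere. Giving weight $0$ to the padding symbols, we see that $\Delta$ is $\theta$-linear on $K$. It is recognizable because $n\mapsto n$ is $\cS$-regular and $\pi$ is $q$-regular, both being running sums of automatic sequences. By Lemma~\ref{Lem:Zero}, the graph of $e$ is represented by a regular language.
\end{proof}

\section{Choice of the base}
\label{Sec:Base}

Fix a complete deterministic automaton for $X$ that reads the most significant digit first and has only accessible states. Let $\delta$ be its transition function and $s_0$ its initial state, with $\delta(s_0,0)=s_0$. Let $s(x)$ be the state reached by $x$, and let $N_s(j)$ be the number of words of length $j$ accepted from $s$. The \emph{block} of level $j$ at $x$ is
\[
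 B_j(x)=\{y\in[0,q^j)\colon q^jx+y\in X\},
\]
so that $\Card B_j(x)=N_{s(x)}(j)$. The \emph{adjacency matrix} counts the transitions between states. Replacing $q$ by $q^a$ amounts to reading $a$ digits at a time, and it raises this matrix to the power $a$.

\begin{lemma}
\label{Lem:Normal}
After replacing $q$ by a computable power, the following conditions hold.
\begin{itemize}
\item[\textup{(N1)}] For all $j\ge1$, we have $B_j(x)=\emptyset$ if and only if $B_1(x)=\emptyset$.
\item[\textup{(N2)}] If $B_1(x)=B_1(x')$, then $B_j(x)=B_j(x')$ for all $j\ge1$.
\item[\textup{(N3)}] No quotient of two distinct non-zero eigenvalues of the adjacency matrix is a root of unity.
\end{itemize}
\end{lemma}

\begin{proof}
Write $s\sim_js'$ if $s$ and $s'$ accept the same words of length $j$, and let $E_j$ be the set of states that accept no word of length $j$. The pair $(\sim_{j+1},E_{j+1})$ is a function of $(\sim_j,E_j)$, so this sequence of pairs is ultimately periodic. Take $a\ge1$ beyond the preperiod and divisible by the period. Require also that $a$ be divisible by the order of each root of unity that is a quotient of two eigenvalues. Then $q^a$ is suitable.
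\end{proof}

In the rest of the proof of Theorem~\ref{Thm:Main}, we assume (N1)--(N3). A state $s$ is \emph{live} if $N_s(1)>0$, and \emph{dead} otherwise. By (N1), a state is live if and only if one of its successors is live. Set
\[
 \lambda=\limsup_{j\to\infty}\pi(q^j)^{1/j}.
\]
If $e$ is bounded by a polynomial, then $\lambda>1$.

Suppose that $\lambda>1$. Consider the sequences $f\colon\N\to\mathbb{C}$ satisfying the recurrence given by the characteristic polynomial of the adjacency matrix. They include the sequences $N_s$. Each of them splits uniquely as
\[
 f=f^++f^0+f^-,
\]
where the characteristic roots of the three components have modulus in $[\lambda,\infty)$, in $[1,\lambda)$ and in $[0,1)$ respectively. This decomposition is linear and commutes with the shift. The shift is injective on the first two components. We will use the standard fact that a non-zero linear recurrent sequence whose characteristic roots all have modulus at least $1$ does not tend to $0$. Define
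\[
 G(x)=\sum_{y<x}N^0_{s(y)}(0).
\]

\begin{definition}
\label{Def:C}
The automaton satisfies \emph{condition (C)} if $\lambda>1$, if for each state $s$ there is $\mu_s$ such that $N_s^+(j)=\mu_s\lambda^j$ for all $j$, and if $G$ takes finitely many values.
\end{definition}

\begin{lemma}
\label{Lem:C}
Under condition (C), the function $\pi(qx)-\lambda\pi(x)$ is bounded.
\end{lemma}

\begin{proof}
The identity $N_s(j+1)=\sum_{r<q}N_{\delta(s,r)}(j)$ holds for each of the three components. So $\mu(x)=\sum_{y<x}\mu_{s(y)}$ satisfies $\mu(qx)=\lambda\mu(x)$. Moreover,
\[
 \pi(x)=\sum_{y<x}N_{s(y)}(0)=\mu(x)+G(x)+\sum_{y<x}N^-_{s(y)}(0).
\]
The interval $[0,x)$ is a disjoint union of intervals $[q^iy,q^i(y+1))$, with fewer than $q$ of them for each $i$. Such an interval contributes $N^-_{s(y)}(i)$ to the last sum, and this decreases exponentially with $i$. Hence $\pi-\mu$ is bounded.
\end{proof}

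\begin{runningexample}
\label{Ex:G}
We take $q=4$, so that $\lambda=4$ for both sets. The set $X_1$ is accepted by an automaton with three states, whose sequences $N_s(j)$ are $(4^j-1)/3$, $4^j$ and $0$. The first one belongs to the initial state, which is reached by $x=0$ only. So $G(x)=-1/3$ for $x\ge1$, and condition (C) holds.

The set $X_2$ is accepted by an automaton with two states, whose sequences are $2(4^j-1)/3$ and $(2\cdot4^j+1)/3$. Here $G(x)=\pi(x)-2x/3$. If $x\notin X_2$, then $4x+2\notin X_2$ and $G(4x+2)=G(x)-1/3$. So $G$ is unbounded, and condition (C) fails.
\end{runningexample}

\section{A morphic word attached to an automatic set}
\label{Sec:Word}

\subsection{Residues of the enumeration}

The gaps of $X$ may be unbounded. Nevertheless, the small ones can be recognized from their residues.

\begin{lemma}
\label{Lem:Gaps}
For each $H\ge1$, there is $M\ge2$ such that $\min(g(n),H)$ is a function of $g(n)\bmod M$.
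\end{lemma}

\begin{proof}
Starting from a live state $s$, repeatedly follow the least digit that leads to a live state. This produces an ultimately periodic sequence of digits $r_1r_2\cdots$, so $\alpha_s=\sum_ir_iq^{-i}$ is rational. By (N1), the least word of length $j\ge1$ accepted from $s$ starts with $r_1\cdots r_{j-1}$. Its value is therefore $\alpha_sq^j+O(1)$. The same reasoning applies to the greatest accepted word.

Let $x<x'$ be consecutive elements of $X$, and let $j$ be the greatest integer such that $\lfloor x/q^j\rfloor\ne\lfloor x'/q^j\rfloor$. These two quotients differ by less than $q$. Moreover, $x$ is the last element of its block of level $j$ and $x'$ is the first element of its own. It follows that there are constants $D,C\ge1$ such that for every $n$ and every $\gamma\in\{1,\ldots,H\}$,
\[
 D(g(n)-\gamma)=\alpha q^j+\beta
\]
for some $j\in\N$ and some integers $\alpha,\beta$ of absolute value at most $C$.

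Choose $J$ with $q^J>C$, a prime $p>C(q^J+1)$ not dividing $q$, and $M=q^Jp$. Suppose that $M$ divides $\alpha q^j+\beta$. If $j<J$, this integer has absolute value less than $p$, so it is zero. If $j\ge J$, then $q^J$ divides $\beta$, so $\beta=0$. Then $p$ divides $\alpha$, so $\alpha=0$. Thus $g(n)\equiv\gamma\pmod M$ implies $g(n)=\gamma$.
\end{proof}

\begin{lemma}
\label{Lem:Aperiodic}
If $\lambda>1$ and $X$ is not ultimately periodic, then $e\bmod M$ is not ultimately periodic for some $M\ge2$.
\end{lemma}

\begin{proof}
Suppose that all the sequences $e\bmod M$ are ultimately periodic.

First, assume that from some state no dead state can be reached. Then $X$ has arbitrarily many consecutive gaps less than $2q$. By Lemma~\ref{Lem:Gaps}, the sequence $\min(g(n),2q)$ is ultimately periodic. So it is ultimately less than $2q$, and it ultimately coincides with $g$. Hence $X$ is ultimately periodic, a contradiction.

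Second, assume that a dead state can be reached from every state. Then the restriction $T$ of the adjacency matrix to the live states has spectral radius less than $q$. Since $\lambda>1$, some live state $s$ carries two distinct loops $w',w''$ of the same length $m$~\cite{SYZS}. Let $u$ be a word with a non-zero digit that leads from $s_0$ to $s$, and let $v$ be a digit accepted from $s$. For $I\subseteq\{0,\ldots,r-1\}$, let $x_I\in X$ be the integer written $uw_{r-1}\cdots w_0v$, where $w_i=w''$ if $i\in I$ and $w_i=w'$ otherwise. Then
\[
 x_I=x_\emptyset+D\sum_{i\in I}q^{mi}
 \quad\text{and}\quad
 \pi(x_I)=\pi(x_\emptyset)+\sum_{i\in I}\Delta_i.
\]
Here $D$ is a fixed non-zero integer, and $\Delta_i$ is a fixed integer combination of the numbers $N_{s'}(mi+h)$ with $1\le h\le m$. Indeed, we may count the smaller elements of $X$ according to the first digit where they differ from $x_I$, and each $w_i$ starts and ends in $s$. Consequently, $(\Delta_i)$ satisfies the recurrence given by the characteristic polynomial $\chi(t)=\sum_h\chi_ht^h$ of $T^m$. Note that $\chi(q^m)\ne0$.

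Choose a prime $p$ that does not divide $qD\chi(q^m)$, and let $P$ be an ultimate period of $e\bmod p$. The sequence of pairs $(\Delta_i\bmod P,\ q^{mi}\bmod p)$ is periodic from some index $i_0$ on. For each $h$, pick finitely many indices $i\ge i_0$ congruent to $i_0+h$ modulo its period, their number being congruent to $\chi_h$ modulo $Pp$. Take all these indices distinct, and let $I$ be their set. Then
\[
 \sum_{i\in I}\Delta_i\equiv0\pmod P
 \quad\text{and}\quad
 \sum_{i\in I}q^{mi}\equiv q^{mi_0}\chi(q^m)\not\equiv0\pmod p.
\]
Thus $\pi(x_I)\equiv\pi(x_\emptyset)\pmod P$ whereas $x_I\not\equiv x_\emptyset\pmod p$. For large $r$, both indices lie beyond the preperiod of $e\bmod p$. Since $e(\pi(x))=x$ on $X$, this is a contradiction.
\end{proof}

\subsection{The words $Z$ and $z$}

Until the end of Section~\ref{Sec:Compare}, we assume that $X$ is not ultimately periodic and that assertion (2) of Theorem~\ref{Thm:Main} holds. In particular, $\lambda>1$. Fix $M$ as in Lemma~\ref{Lem:Aperiodic}.

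Let $0=y_0<y_1<\cdots$ be the integers $y$ with $B_1(y)\ne\emptyset$. Define an infinite word $Z$ by
\[
 Z_t=(B_1(y_t),\ y_t\bmod M).
\]
Its alphabet is the finite set of letters that actually occur. Let $\sigma(Z_t)$ be the word formed by the letters $Z_{t'}$ such that $qy_t\le y_{t'}<qy_t+q$. By (N2), this word depends only on the letter $Z_t$. By (N1), the morphism $\sigma$ is non-erasing and $\sigma(Z)=Z$. Since $X$ is infinite, $Z$ is the limit of the words $\sigma^j(Z_0)$.

For a letter $\xi$ with first component $\{r_1<\cdots<r_k\}$, set
\[
 \varphi(\xi)=(\xi,r_1)\cdots(\xi,r_k),
\]
and let $z=\varphi(Z)$. So $z_n=(Z_t,r)$, where $e(n)=qy_t+r$ and $0\le r<q$. Each letter of $z$ determines the image $\varphi(\xi)$ to which it belongs and its position in that image. Therefore, every occurrence of $\varphi(u)$ in a word $\varphi(u')$ comes from an occurrence of $u$ in $u'$. Similarly, every period of $\varphi(u)$ comes from a period of $u$, so $\per(\varphi(u))\ge\per(u)$.

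\begin{lemma}
\label{Lem:z}
The word $z$ is $\cS$-automatic, and neither $z$ nor $Z$ is ultimately periodic.
\end{lemma}

\begin{proof}
The letter $z_n$ determines $e(n)\bmod M$, which gives the second claim. For $n\ge q$, this letter is determined by $e(n)\bmod qM$ together with the numbers $\min(g(i),q)$ for $|i-n|<q$. These data are $\cS$-automatic by assertion (2), Lemma~\ref{Lem:Gaps} and Proposition~\ref{Pro:Known}.
\end{proof}

\begin{runningexample}
For $X_1$, the non-empty blocks of level $1$ are $\xi_0=\{1\}$ and $\xi_1=\{0,1,2,3\}$. Without the residues modulo $M$, we would have $\sigma(\xi_0)=\xi_0\xi_1$ and $\sigma(\xi_1)=\xi_1^4$, and $Z$ would be ultimately constant. The residues keep a trace of the long gaps.
\end{runningexample}

\section{Comparing the two decompositions}
\label{Sec:Compare}

For a word $u$ over the alphabet of $Z$, set $h_u(j)=|\varphi(\sigma^j(u))|$. By construction,
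\begin{equation}
\label{Eq:h}
 h_{Z_t}(j)=N_{s(y_t)}(j+1).
\end{equation}
In particular, $h_{Z_0}(j)=\pi(q^{j+1})$, so $|\sigma^j(Z_0)|\asymp j^d\lambda^j$ for some $d\in\N$.

\subsection{Growth of the letters}

Call a letter $\xi$ \emph{large} if $|\sigma^j(\xi)|\asymp j^d\lambda^j$, and \emph{small} otherwise. Every letter occurs in some $\sigma^i(Z_0)$, so a small letter satisfies $|\sigma^j(\xi)|=o(j^d\lambda^j)$. The image of a large letter contains a large letter.

\begin{lemma}
\label{Lem:Growth}
There is $R\ge2$ such that every factor of $Z$ of length $R$ contains a large letter. Moreover, $d=0$.
\end{lemma}

\begin{proof}
Consider a factor of $\sigma^j(Z_0)$ made of small letters. In its Dumont--Thomas decomposition, all the words $\sigma^i(\xi)$ come from small letters $\xi$. Since $\lambda>1$, the length of the factor is $o(j^d\lambda^j)$, uniformly in the factor.

By Lemmas~\ref{Lem:Intervals} and~\ref{Lem:z}, every factor of $z$ of length $h$ occurs in a prefix of length $O(h)$. The same then holds for $Z$. So a factor of $Z$ of length $h$ occurs in some $\sigma^j(Z_0)$ with $j^d\lambda^j=O(h)$. If there were arbitrarily long factors made of small letters, we would get $h=o(h)$. This proves the first claim.

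It follows that $\sigma^j(Z_0)$ contains at least $\lfloor|\sigma^j(Z_0)|/R\rfloor$ large letters. Applying $\sigma^j$ again gives $j^{2d}\lambda^{2j}=O((2j)^d\lambda^{2j})$. Hence $d=0$.
\end{proof}

We fix such an $R$, and $c>0$ such that $|\sigma^j(v)|\ge c\lambda^j$ for all $j$ and all factors $v$ of $Z$ of length $R$.

\begin{lemma}
\label{Lem:Plus}
For every word $u$, there is $\mu(u)$ such that $h_u^+(j)=\mu(u)\lambda^j$. If $u$ contains a large letter, then $\mu(u)>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Growth}, we have $h_u(j)=O(\lambda^j)$, and the incidence matrix of $\sigma$ has spectral radius $\lambda$. So $h_u^+$ is a linear combination of sequences $(\zeta\lambda)^j$ with $|\zeta|=1$, where $\zeta\lambda$ is an eigenvalue both of this matrix and of the adjacency matrix. By the Perron--Frobenius theorem, each such $\zeta$ is a root of unity. By (N3), there is at most one of them. It equals $1$ because $h_{Z_0}(j)/\lambda^j$ is bounded below by a positive constant. The last claim follows from the definition of a large letter.
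\end{proof}

We write $\nu(u)$ for the sequence $h_u^0$. Then $\nu(uv)=\nu(u)+\nu(v)$, and $\nu(\sigma(u))$ is the shift of $\nu(u)$. Our goal is to show that $\nu$ takes finitely many values on the prefixes of $Z$.

\subsection{Rigid windows and flat windows}

A \emph{window} is a factor of $Z$ of length $R+1$. For a window $w$, let $p_j(w)=\per(\sigma^j(w))$. Applying $\sigma^i$ to one period of $\sigma^j(w)$ gives
\[
 p_{j+i}(w)\le C\lambda^ip_j(w)
\]
for a constant $C$. So the sequence $p_j(w)/\lambda^j$ either has a positive infimum or tends to $0$. We call $w$ \emph{rigid} in the first case and \emph{flat} in the second. A \emph{flat stretch} is a factor of $Z$ of length greater than $R$ all of whose windows are flat.

\begin{lemma}
\label{Lem:FlatPeriod}
There are $J$ and $p$ such that $\per(\sigma^j(u))\le p$ for every flat stretch $u$ and every $j\ge J$.
\end{lemma}

\begin{proof}
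Choose $J$ so that $2p_j(w)\le c\lambda^j$ and $2p_{j+1}(w)\le c\lambda^j$ for all flat windows $w$ and all $j\ge J$. Let $w$ be flat, and let $w'$ be the prefix of $\sigma(w)$ of length $R+1$. The word $\sigma^j(w')$ is a factor of $\sigma^{j+1}(w)$ of length at least $c\lambda^j$. So $p_j(w')=p_{j+1}(w)$ for $j\ge J$, and $w'$ is flat. Hence the maximum of $p_j(w)$ over the flat windows is non-increasing for $j\ge J$. Let $p$ bound it.

Two consecutive windows of a flat stretch $u$ share a factor $v$ of length $R$. For $j\ge J$, their images under $\sigma^j$ both have the same least period as $\sigma^j(v)$, and they overlap by more than this period. So $\sigma^j(u)$ has this period, which is at most $p$.
\end{proof}

\begin{lemma}
\label{Lem:Flat}
The map $\nu$ takes finitely many values on the flat stretches.
\end{lemma}

\begin{proof}
Let $u$ be a flat stretch. Write $\sigma^J(u)=v^kv'$, where $1\le|v|\le p$ and $v'$ is a prefix of $v$. If $k<R$, this word has bounded length. Suppose that $k\ge R$. Then $v$ contains a large letter.

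For each $i$, the word $\sigma^{J+i}(u)$ has period $|\sigma^i(v)|$ and is at least twice that long. Its least period thus divides $|\sigma^i(v)|$. By Lemma~\ref{Lem:FlatPeriod}, $\sigma^i(v)$ is a power of a word of length at most $p$. So there are $i<i'$ such that $\sigma^i(v)$ and $\sigma^{i'}(v)$ are powers of the same word. Then $h_v(j+i')/h_v(j+i)$ does not depend on $j$. As $h_v(j)/\lambda^j$ tends to $\mu(v)>0$, this quotient equals $\lambda^{i'-i}$. Hence $h_v(j)/\lambda^j$ is ultimately periodic and convergent, so it is ultimately constant. This gives $\nu(v)=0$ and $\nu(\sigma^J(u))=\nu(v')$.

In both cases, $\nu(\sigma^J(u))$ belongs to a fixed finite set. We conclude by the injectivity of the shift.
\end{proof}

The next lemma is the core of the proof. The image of a rigid window can be placed in only boundedly many ways with respect to the intervals of Lemma~\ref{Lem:Intervals}.

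\begin{lemma}
\label{Lem:Rigid}
Let $w$ be a rigid window that occurs infinitely often in $Z$. Then $\lambda$ and $\theta$ are multiplicatively dependent, and $\nu(Z[0,t))$ takes finitely many values as $t$ ranges over the occurrences of $w$.
\end{lemma}

\begin{proof}
Let $W_j=\varphi(\sigma^j(w))$. We have $|W_j|\asymp\lambda^j$ and $\per(W_j)\ge\eta\lambda^j$ for some $\eta>0$. Apply Lemma~\ref{Lem:Intervals} to $z$, and let $k(j)$ be the least $k\ge k_0$ with $c_1\theta^k\ge|W_j|$. Then $\theta^{k(j)}\asymp\lambda^j$.

Since $z=\varphi(\sigma^j(Z))$, an occurrence of $w$ at position $t$ in $Z$ yields an occurrence of $W_j$ in $z$ at position $P_j(t)=h_{Z[0,t)}(j)$. We have $P_j(t)\ge c\lfloor t/R\rfloor\lambda^j$. So there is $t_0$ such that $P_j(t)\ge\Psi_{k(j)}(0)$ for all $t\ge t_0$ and all $j$. For such an occurrence $t$, write
\[
 P_j(t)=\Psi_{k(j)}(m)+o,\qquad 0\le o<\Psi_{k(j)}(m+1)-\Psi_{k(j)}(m).
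\]
For fixed $t$, the integer $m$ is bounded independently of $j$, because $P_j(t)=O(\lambda^j)$. We call $(\tau(m),\tau(m+1),o)$ the \emph{placement} of $t$ at level $j$.

The occurrence of $W_j$ lies within $z[\Psi_{k(j)}(m),\Psi_{k(j)}(m+2))$. This word has length $O(\lambda^j)$ and is determined by $j$, $\tau(m)$ and $\tau(m+1)$. The occurrences of $W_j$ in it are at least $\eta\lambda^j$ apart. Hence there are at most $K$ placements at level $j$, where $K$ does not depend on $j$.

Take any $K+1$ occurrences of $w$ beyond $t_0$. We will show that two of them give the same value of $\nu$, which proves the second claim. For each $j$, choose two of them, $t<t'$, with the same placement at level $j$, and let $m<m'$ be the corresponding integers. We color $j$ by $(t,t',m,m')$. There are finitely many colors. If $j$ has this color and $u=Z[t,t')$, then
\begin{equation}
\label{Eq:Key}
 h_u(j)=\Psi_{k(j)}(m')-\Psi_{k(j)}(m).
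\end{equation}
As $j\to\infty$ within one color, the left-hand side is $(\mu(u)+o(1))\lambda^j$ and the right-hand side is $\kappa\theta^{k(j)}+o(1)$, where $\kappa>0$ depends only on the color. Therefore
\begin{equation}
\label{Eq:Limit}
 \theta^{k(j)}/\lambda^j\longrightarrow\mu(u)/\kappa,
\end{equation}
and this limit is positive since $\theta^{k(j)}\asymp\lambda^j$.

By the pigeonhole principle, there are a color and an integer $r\ge1$ such that $j$ and $j+r$ both have this color for infinitely many $j$. We keep this color from now on. Along these $j$, the numbers $\theta^{k(j+r)-k(j)}$ tend to $\lambda^r$. Hence $\lambda^r=\theta^{r'}$ for some integer $r'\ge1$, which proves the first claim.

The quotients in~\eqref{Eq:Limit} now belong to the discrete group generated by $\theta^{1/r}$. So $\kappa\theta^{k(j)}=\mu(u)\lambda^j$ for all large $j$ of our color. Infinitely many of these $j$ lie in the same class modulo $r$. Write them as $j=j_1+ri$, where $j_1$ is the first of them. Then $k(j)=k_1+r'i$ with $k_1=k(j_1)$. By~\eqref{Eq:Key}, the linear recurrent integer sequence
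\[
 i\longmapsto h_u(j_1+ri)-\Psi_{k_1+r'i}(m')+\Psi_{k_1+r'i}(m)
\]
has infinitely many zeros. By the Skolem--Mahler--Lech theorem~\cite[Chapter 6]{BR}, it vanishes on an infinite arithmetic progression. So $h_u(j)=\mu(u)\lambda^j+o(1)$ along an infinite arithmetic progression of values of $j$.

Thus $\nu(u)$ tends to $0$ along this progression. Its characteristic roots have modulus at least $1$. By (N3), they remain distinct when raised to the common difference of the progression. It follows that $\nu(u)=0$, that is, $\nu(Z[0,t))=\nu(Z[0,t'))$.
\end{proof}

\subsection{Proof of the characterization}

\begin{proposition}
\label{Pro:Necessary}
If $X$ is not ultimately periodic and assertion (2) of Theorem~\ref{Thm:Main} holds, then condition (C) holds and $\lambda$ and $\theta$ are multiplicatively dependent.
\end{proposition}

\begin{proof}
Call a position of $Z$ rigid or flat according to the window that starts there. Suppose that there are only finitely many rigid positions. By Lemma~\ref{Lem:FlatPeriod}, all prefixes of some suffix of $\sigma^J(Z)=Z$ then have least period at most $p$. So $Z$ is ultimately periodic, contrary to Lemma~\ref{Lem:z}. Hence some rigid window occurs infinitely often, and $\lambda$ and $\theta$ are multiplicatively dependent by Lemma~\ref{Lem:Rigid}.

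Write $\nu_t=\nu(Z[0,t))$. There are finitely many windows, so Lemma~\ref{Lem:Rigid} also shows that $\nu_t$ takes finitely many values on the rigid positions. Let $t$ be flat, and let $t'$ be least such that all positions from $t'$ to $t$ are flat. Then $u=Z[t',t+R+1)$ is a flat stretch, and
\[
 \nu_t=\nu_{t'}+\nu(u)-\nu(Z[t,t+R+1)).
\]
Either $t'=0$ or $t'-1$ is rigid. By Lemma~\ref{Lem:Flat}, each of the three terms on the right belongs to a fixed finite set. So $\nu_t$ takes finitely many values on $\N$.

For a dead state $s$, the components $N_s^+$ and $N_s^0$ are zero. For a live state $s$, the component $N_s^+$ has the required form by~\eqref{Eq:h} and Lemma~\ref{Lem:Plus}. Finally, if $t$ is the number of indices $i$ with $y_i<x$, then
\[
 G(qx)=\sum_{y<x}N^0_{s(y)}(1)=\nu_t(0).
\]
Since $G(x+1)-G(x)$ takes finitely many values, so does $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
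In view of Section~\ref{Sec:Main} and Proposition~\ref{Pro:Synch}, it remains to prove $(2)\Rightarrow(3)$. Replace $q$ by a power as in Lemma~\ref{Lem:Normal}. By Proposition~\ref{Pro:Necessary} and Lemma~\ref{Lem:C}, we have $\pi(qx)=\lambda\pi(x)+O(1)$ and $\lambda^a=\theta^b$ for some $a,b\ge1$. Iterating $a$ times gives (3).
\end{proof}

\begin{remark}
The growth condition in assertion (2) cannot be omitted. For the set of powers of $2$, all the sequences $e\bmod M$ are ultimately periodic, but $e$ is not $\cS$-regular.
\end{remark}

\section{Decidability and applications}
\label{Sec:Appl}

\begin{theorem}
\label{Thm:Decide}
Given an automaton accepting an infinite $q$-automatic set, it is decidable whether its enumeration is $\ell$-regular for some $\ell\ge2$. Given in addition a system $\cS$ of Pisot type, it is decidable whether the enumeration is $\cS$-regular.
\end{theorem}

\begin{proof}
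Ultimate periodicity of $X$ is decidable~\cite{Honkala}, and in that case both answers are positive. Otherwise, apply Lemma~\ref{Lem:Normal}. By Theorem~\ref{Thm:Main}, Proposition~\ref{Pro:Necessary} and Lemma~\ref{Lem:C}, the sequence $e$ is $\cS$-regular if and only if condition (C) holds and $\lambda$ and $\theta$ are multiplicatively dependent.

The algebraic numbers $\lambda$ and $\theta$ and the components of the sequences $N_s$ can be computed exactly. The function $G$ is the running sum of a $q$-automatic sequence with values in a number field. Its coordinates in a $\Q$-basis of this field are thus given by explicit $\Q$-recognizable series. It is decidable whether such a series takes finitely many values~\cite{Jacob,MS}. So condition (C) is decidable. Multiplicative dependence of two algebraic numbers is decidable as well~\cite{Masser}. This proves the second claim.

For the first claim, suppose that (C) holds. Then $\lambda$ is an eigenvalue of the adjacency matrix, and so are its conjugates. If a power of $\lambda$ is an integer, all these conjugates equal $\lambda$ by (N3). Hence $e$ is regular in some integer base if and only if (C) holds and $\lambda$ is an integer.
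\end{proof}

\begin{corollary}
Let $w$ be a $q$-automatic word that is not ultimately constant, and let $r(n)$ be the length of its $n$-th maximal run of equal letters. It is decidable whether $r$ is regular in some integer base, and whether it is automatic in some integer base.
\end{corollary}

\begin{proof}
The starting positions of the runs form an infinite $q$-automatic set, whose sequence of gaps is $r$. By Proposition~\ref{Pro:Known}, $r$ is $\ell$-regular if and only if the enumeration of this set is. Moreover, $r$ is $\ell$-automatic if and only if it is $\ell$-regular and bounded. Boundedness of the runs is a first-order property of $w$, so it is decidable~\cite{BHMV}.
\end{proof}

For sets of positive density, the criterion takes a simpler form.

\begin{corollary}
\label{Cor:Density}
Suppose that $X$ is not ultimately periodic and has natural density $\beta>0$. Let $\cS$ have Pisot type $\theta$. Then $e$ is $\cS$-regular if and only if $\theta$ and $q$ are multiplicatively dependent and $\pi(x)-\beta x$ is bounded.
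\end{corollary}

\begin{proof}
These two conditions clearly imply assertion (3) of Theorem~\ref{Thm:Main}. Conversely, assume (3). Dividing by $x$ and letting $x\to\infty$ gives $\theta^b=q^a$. Then $\pi(q^{aj}x)/q^{aj}-\pi(x)$ is bounded uniformly in $j$ and $x$. We conclude by letting $j\to\infty$.
\end{proof}

\begin{runningexample}
The set $X_2$ has density $2/3$, and we saw in Running Example~\ref{Ex:G} that $\pi(x)-2x/3$ is unbounded. So its enumeration is not regular in any system of Pisot type. For integer bases, this is a result of~\cite{AAS,RS}. The same conclusion holds for the positions of either letter in the paperfolding sequence, which recovers a theorem of~\cite{AHS}, and in the Rudin--Shapiro sequence. Indeed, both $\pm1$ sequences have mean zero and unbounded partial sums.
\end{runningexample}

\begin{corollary}
\label{Cor:Complement}
The complement of an infinite $q$-automatic set of density zero has an enumeration that is not regular in any system of Pisot type.
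\end{corollary}

\begin{proof}
The complement has density $1$ and is not ultimately periodic. Its counting function satisfies $x-\pi(x)\to\infty$, so Corollary~\ref{Cor:Density} applies.
\end{proof}

\begin{example}
Consider the compositional inverse over $\mathbb{F}_2$ of the generating series of the period-doubling sequence. Rampersad and Stipulanti~\cite{RS} showed that the positions of its non-zero coefficients are the integers with binary representation in
\[
 \{11\}^*1\ \cup\ 1\{1,00\}^*0\{11\}^*1.
\]
They proved that these positions do not form a regular sequence in any integer base, and they left the case of the zero coefficients open. The number of words of length $k$ in this language is at most a constant times the $k$-th Fibonacci number, so the corresponding set is infinite and has density zero. By Corollary~\ref{Cor:Complement}, the positions of the zero coefficients do not form an $\ell$-regular sequence for any $\ell\ge2$.
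\end{example}

\begin{remark}
An increasing sequence has a $q$-automatic range if and only if its counting function is $q$-regular. So, outside the ultimately periodic case, Theorem~\ref{Thm:Main} says that an increasing regular sequence with a regular inverse is synchronized in suitable powers of the two bases. This is false for non-decreasing sequences.

Set $f(0)=0$. If $n$ has $k+1$ binary digits and its leading $1$ is followed by exactly $i$ consecutive zeros, set $f(n)=2^{k+1}-2^i$. Then $f$ is non-decreasing and $2$-regular. If $y$ has $k+1$ binary digits and starts with exactly $j+1$ ones, then $\Card\{n\colon f(n)\le y\}=2^k+2^j$, which is a $2$-regular function of $y$. However, $f$ maps the integer written $10^i10^j$ to the integer written $1^{j+2}0^i$. By the pumping lemma, it is not synchronized in any pair of powers of $2$.
\end{remark}

\end{document}
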